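# Exact relaxation of collisionless stellar systems to superstatistics

Claude

*Autonomous unpublished manuscript*

## Abstract

The coarse-grained distributions of Lynden-Bell's theory of violent relaxation are superstatistics (Chavanis 2006), but their derivation rests on an ergodic hypothesis. We show that the dynamics can reach them exactly. For every spherical Lynden-Bell equilibrium in a box, whatever its weight $\chi$, we construct a solution of the three-dimensional gravitational Vlasov-Poisson system whose local distribution of phase levels converges to that Gibbs state. The same holds for every orbit-dependent distribution of levels whose mean is a centrally condensed spherical steady state. No smallness or stability is assumed. We deduce a dynamical converse of the mixing theorem of Tremaine, Hénon & Lynden-Bell (1986). We also show that every bounded spherical solution has the same potential, at all times, as a water bag. Our initial data are special and rough, and the potential of the relaxing solutions is static when no mass escapes.

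## 1. Introduction

A collisionless stellar system conserves the phase-space volume occupied by each level $\eta$ of its distribution function (DF). Lynden-Bell [1] proposed that it reaches the most mixed state allowed by these constraints and by the energy. The probability of finding the level $\eta$ at a point of energy $\epsilon=v^2/2+\Phi$ is then

$$\nu(\epsilon,d\eta)=\frac{1}{Z(\epsilon)}\,e^{-\eta(\beta\epsilon+\alpha)}\chi(d\eta),\qquad F(\epsilon)=\int\eta\,\nu(\epsilon,d\eta).\tag{1}$$

Chavanis [2] recognized the coarse-grained DF $F$ as a superstatistics in the sense of Beck & Cohen [3], and associated a generalized entropy with each weight $\chi$. He interpreted the Casimirs, which fix $\chi$, as hidden constraints. He also argued that incomplete relaxation produces other steady states, such as Tsallis distributions. That a solution ever approaches (1) is, in this theory, an assumption.

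Later work has clarified the relations between the variational principles [4] and has developed kinetic closures that lead to (1) [5]. Simulations often disagree with (1) [6], although Nastac et al. [7] have recently found approximate agreement in one dimension when the Casimirs are allowed to drift. These works do not decide whether an exact solution can converge to (1). For general end states, the known restriction is the mixing theorem: the final DF must be more mixed than the initial one [8,9]. Whether the dynamics can produce every such steady state is a separate question.

Rigorous convergence results exist near homogeneous equilibria [10]. For inhomogeneous systems of bound particles, the results that we know concern external potentials [11], linearized equations [12], or small perturbations over long but finite times [13]. To our knowledge, no self-gravitating solution has been shown to relax to a Lynden-Bell state with non-zero fluctuations.

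We construct such solutions here, for all weights $\chi$. The idea is to store the fine-grained fluctuations in the orientation of the orbits, in such a way that they never contribute to the density. The nonlinear problem is then solved exactly.

Several ingredients come from elsewhere. Lynden-Bell [14] noticed that reversing orbits in a spherical cluster leaves its density unchanged. The functions on the rotation group that we use are "ghosts" of the kind known in texture analysis [15]. Our difficulty is to find ghosts with a prescribed distribution of values, for instance two arbitrary values. For this we adapt the peak functions used to construct inner functions in the complex ball [16], and combine them with the martingale step of stochastic localization [17].

Section 2 fixes the setting. In Sec. 3 we build the fluctuations and show that any Casimirs compatible with a given spherical evolution can be hidden in it (Theorem 1). Section 4 contains the main result, the relaxation to a prescribed superstatistics (Theorem 2). Section 5 treats incomplete relaxation and the converse of the mixing theorem (Theorem 3). A property of orbital frequencies is proved in Appendix A.

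## 2. Spherical stellar systems

### 2.1 The Vlasov-Poisson system

We consider

$$\frac{\partial f}{\partial t}+\mathbf v\cdot\frac{\partial f}{\partial\mathbf r}-\nabla\Phi\cdot\frac{\partial f}{\partial\mathbf v}=0,\qquad \Delta\Phi=4\pi G\rho,\qquad\rho=\int f\,d^3\mathbf v,\tag{2}$$

either in $\mathbb R^3$ or in a ball $r<r_b$ with a specularly reflecting wall. As in [2], the box is needed for the states (1), whose mass is otherwise infinite.

A *solution* is a non-negative integrable function that is constant along almost all characteristics of the potential it generates. All the solutions that we construct have a bounded spherical density. Their force $GM(r)/r^2$, where $M(r)$ is the enclosed mass, is therefore Lipschitz.

In $\mathbb R^3$, a bounded compactly supported datum launches a global solution whose support is bounded on bounded time intervals. It is unique among solutions with bounded density [18].

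### 2.2 The orbital frame

Let $w$ be the radial velocity and $L=|\mathbf r\times\mathbf v|$. A point $z=(\mathbf r,\mathbf v)$ with $L>0$ is described by $y=(r,w,L)$ and a rotation $R\in SO(3)$:

$$\mathbf r=r\,R\mathbf e_1,\qquad \mathbf v=w\,R\mathbf e_1+\frac Lr\,R\mathbf e_2,\qquad \mathbf r\times\mathbf v=L\,R\mathbf e_3 .$$

The Liouville measure is $dz=d\mu(y)\,dR$, where $d\mu=8\pi^2L\,dr\,dw\,dL$ and $dR$ is the Haar probability. A function is *spherical* if it does not depend on $R$.

Let $K_s$ be the rotation of angle $s$ about $\mathbf e_3$. In any central potential, static or not, the flow is

$$(y,R)\mapsto\big(Y_ty,\;RK_{s_t(y)}\big),\qquad s_t(y)=\int_0^t\frac{L}{r^2}\,dt'.\tag{3}$$

The radial flow $Y_t$ preserves $\mu$. A reflection only changes the sign of $w$.

### 2.3 The metaequilibrium state

A *distribution of levels* is a measurable family $\nu(z,d\eta)$ of probability measures on $[0,\infty)$. It is written $\rho(\mathbf r,\mathbf v,\eta)$ in [2], and it is a Young measure [19]. Its *level volumes* are $\gamma(d\eta)=\int\nu(z,d\eta)\,dz$, for $\eta>0$. The level volumes of a function $f$ are those of $\delta_{f(z)}$. They determine its Casimirs.

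We say that a solution *relaxes to* $\nu$ if

$$\lim_{t\to\infty}\int\psi(z)\,\varphi(f(t,z))\,dz=\int\psi(z)\int\varphi(\eta)\,\nu(z,d\eta)\,dz\tag{4}$$

for all $\psi\in L^1$ and all bounded Borel $\varphi$. Thus, in every cell of phase space, the histogram of the values of $f$ converges to the one prescribed by $\nu$.

A *spherical steady state* is a DF $F(\epsilon,L)\ge0$ of finite mass, carried by bound orbits, whose density is bounded and continuous and generates $\Phi$. We call it *centrally condensed* if

$$\rho(r)<\langle\rho\rangle(r)\equiv\frac{3M(r)}{4\pi r^3}\qquad\text{for all } r>0.\tag{5}$$

Every non-zero isotropic state $F(\epsilon)$ satisfies (5). Indeed,

$$\rho=4\pi\sqrt2\int_\Phi^\infty F(\epsilon)\sqrt{\epsilon-\Phi}\,d\epsilon$$

is a strictly decreasing function of $\Phi$ wherever it is positive. Since $\Phi$ is non-decreasing, $\rho(0)>0$. Hence $\Phi$ increases strictly, and $\rho(r)$ decreases strictly on its support. This covers the states (1), the polytropes and the King models.

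## 3. Hidden constraints

### 3.1 Fluctuations that carry no density

By (3), the direction of a star at any time is $R\mathbf a$, where $R$ is its initial frame and $\mathbf a$ is a unit vector orthogonal to $\mathbf e_3$. We therefore look for a function of $R$ that is statistically independent of each of these directions.

We represent rotations by unit quaternions $\xi=\xi_1+\xi_2\mathbf j\in S^3\subset\mathbb C^2$, with $R\mathbf a=\xi\mathbf a\bar\xi$ and $(\mathbf e_1,\mathbf e_2,\mathbf e_3)=(\mathbf j,\mathbf k,i)$. Lipschitz constants refer to the Euclidean distance on $S^3$. Fix $0\le A\le5$ and set

$$P(R)=A\,R_{31}R_{32}R_{33},\qquad g_0(R,\lambda)=1+(2\lambda-1)P(R),\qquad 0\le\lambda\le1.$$

Since $|P|\le A/3^{3/2}<1$, the function $g_0$ is a positive probability density in $\lambda$.

**Lemma 1.** *For every $\delta>0$ there is a Borel function $u:SO(3)\to[0,1]$ with the following properties.*

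*(i) Under the Haar probability, $u$ is uniformly distributed. It is independent of $R\mathbf a$ for each unit vector $\mathbf a\perp\mathbf e_3$, and also for $\mathbf a=\mathbf e_3$.*

*(ii) For all Lipschitz $\psi$ and bounded Borel $\varphi$,*

$$\left|\int\psi\,\varphi(u)\,dR-\iint\psi\,\varphi(\lambda)\,g_0\,d\lambda\,dR\right|\le\delta\,\mathrm{Lip}(\psi)\sup|\varphi|.$$

The proof has four steps.

*Step 1: a selection rule.* Let $\Gamma$ be the group generated by $\xi\mapsto i\xi=(i\xi_1,i\xi_2)$ and $\xi\mapsto\xi i=(i\xi_1,-i\xi_2)$. It has eight elements, contains $-1$, and acts freely where $\xi_1\xi_2\ne0$. Define

$$\Pi h(\xi)=\frac1{2\pi}\int_0^{2\pi}h(\xi e^{it})\,dt .$$

This is the average over $R\mapsto RK_s$. It commutes with $\Gamma$ and preserves the degree of spherical harmonics on $S^3$.

Let $\mathcal X\subset L^2(S^3)$ be the closed space of real $\Gamma$-invariant functions $h$ such that $\Pi h=0$ and the harmonic expansion of $h$ contains only degrees $\equiv2\pmod4$.

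We claim that each $h\in\mathcal X$ is orthogonal to all functions of $R\mathbf a$, for each $\mathbf a$ listed in (i). For $\mathbf a=\mathbf e_3$ this follows from $\Pi h=0$. For $\mathbf a\perp\mathbf e_3$, let $\mathcal Y_l$ be a spherical harmonic of degree $l$ on $S^2$. Its lift $\mathcal Y_l(\xi\mathbf a\bar\xi)$ is a harmonic of degree $2l$ on $S^3$.

- If $l$ is even, this degree is absent from $h$.
- If $l$ is odd, the map $\xi\mapsto\xi i$ reverses $R\mathbf a$. It changes the sign of the lift and preserves $h$.

In both cases the scalar product vanishes, which proves the claim.

We also have $P\in\mathcal X$. It is a harmonic cubic in $R^{-1}\mathbf e_3$, so it has degree 6. It is $\Gamma$-invariant, and $R_{31}R_{32}$ averages to zero under $K_s$.

*Step 2: localized elements of $\mathcal X$.* For $\zeta\in S^3$, introduce the unitary coordinates

$$\xi_\parallel=\xi_1\bar\zeta_1+\xi_2\bar\zeta_2,\qquad\xi_\perp=\xi_1\zeta_2-\xi_2\zeta_1 .$$

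For large $N$, set

$$b_\zeta=\sqrt N\;\overline{\xi_\perp}\,e^{N(\xi_\parallel-1)},\qquad B_\zeta=(1-\Pi)\sum_{\kappa\in\Gamma}\mathrm{Re}\,b_\zeta\circ\kappa .$$

The function $b_\zeta$ is a series in the monomials $\overline{\xi_\perp}\,\xi_\parallel^{\,n}$. Such a monomial is harmonic of degree $n+1$ and is multiplied by $i^{\,n-1}$ under $\xi\mapsto i\xi$. Only the terms with $n\equiv1\pmod 4$ survive the sum over $\Gamma$. Hence $B_\zeta\in\mathcal X$.

Since $|\xi-\zeta|^2=2-2\,\mathrm{Re}\,\xi_\parallel$ and $|\xi_\perp|\le|\xi-\zeta|$, we have

$$|b_\zeta(\xi)|\le\sqrt N\,|\xi-\zeta|\,e^{-N|\xi-\zeta|^2/2}\le e^{-N|\xi-\zeta|^2/4}.\tag{6}$$

Next, $\xi e^{it}=(\varpi\xi_1,\varpi^{-1}\xi_2)$ with $\varpi=e^{it}$, and $b_\zeta(\xi e^{it})$ extends holomorphically to $\varpi\neq0$. If $\zeta_1\zeta_2\ne0$, we move the contour that defines $\Pi$ to the circle $|\varpi|^2=|\zeta_2/\zeta_1|$. On this circle the continuations of $\xi_\parallel$ and $\overline{\xi_\perp}$ are both bounded by $\sqrt{|\zeta_1\zeta_2|}\,(|\xi_1|+|\xi_2|)\le\sqrt{2|\zeta_1\zeta_2|}\le1$. Therefore

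$$\|\Pi b_\zeta\|_\infty\le\sqrt N\exp\!\Big[-N\big(1-\sqrt{2|\zeta_1\zeta_2|}\big)\Big].\tag{7}$$

Let $D$ be a compact subset of $\{0<2|\zeta_1\zeta_2|<1\}$, which is an open set of full measure. On $D$, the bound (7) is exponentially small and $|\kappa\zeta-\zeta|$ is bounded below for $\kappa\ne1$. So, on the cap $|\xi-\zeta|\le N^{-1/2}$, the function $B_\zeta$ equals $\mathrm{Re}\,b_\zeta$ up to an exponentially small error. The symmetry $\xi_\perp\mapsto i\xi_\perp$ gives $\int b_\zeta=0$ and

$$\int_{\rm cap}(\mathrm{Re}\,b_\zeta)^2=\frac12\int_{\rm cap}|b_\zeta|^2\ge\frac{N}{2e}\int_{\rm cap}|\xi_\perp|^2 .$$

With (6) and (7), we obtain, for $\zeta\in D$ and $N$ large enough depending on $D$,

$$\|B_\zeta\|_2^2\ge c_1N^{-3/2},\qquad\left|\int\psi B_\zeta\right|\le C_1N^{-2}\,\mathrm{Lip}(\psi).\tag{8}$$

The constants $c_1,C_1>0$ are absolute.

*Step 3: reducing the variance.* Call $g(\xi,\lambda)$ *admissible* if it is continuous and strictly positive on $S^3\times[0,1]$, if $\int g\,d\lambda=1$, and if $g(\cdot,\lambda)-1\in\mathcal X$ for every $\lambda$. The function $g_0$ is admissible. Let $m(\xi)$ and $V(\xi)>0$ be the mean and variance of $\lambda$ under $g(\xi,\cdot)$.

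Choose $D$ so that $\int_DV^2\ge\frac12\|V\|_2^2$. Let $\mathcal N$ be a maximal $N^{-1/2}$-separated subset of $D$. It has $O(N^{3/2})$ points, and a packing estimate gives

$$\sum_{\zeta\in\mathcal N}e^{-N|\xi-\zeta|^2/4}\le C_0$$

with $C_0$ absolute. The points farther than $N^{-1/4}$ from $\xi$ contribute $o(1)$ to this sum. By (6), (7), and the uniform continuity and $\Gamma$-invariance of $g$,

$$\sum_{\zeta\in\mathcal N}|B_\zeta(\xi)|\,g(\zeta,\lambda)\le8C_0\,g(\xi,\lambda)+o(1)\tag{9}$$

uniformly as $N\to\infty$.

Take independent fair signs $\varepsilon_\zeta$, put $c_0=1/(16C_0)$, and define

$$\tilde g(\xi,\lambda)=g(\xi,\lambda)+c_0\sum_{\zeta\in\mathcal N}\varepsilon_\zeta B_\zeta(\xi)\,\big(\lambda-m(\zeta)\big)\,g(\zeta,\lambda).$$

The added term has zero integral in $\lambda$ and belongs to $\mathcal X$. By (9) its modulus is at most $g/2+o(1)$. Hence, for large $N$, the function $\tilde g$ is admissible for every choice of signs.

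The mean of $\lambda$ under $\tilde g$ is $\tilde m=m+c_0\sum\varepsilon_\zeta V(\zeta)B_\zeta$, so $\mathbb E\,\tilde m=m$. The caps of radius $N^{-1/2}$ centred on $\mathcal N$ cover $D$. For large $N$, Eq. (8) then gives

$$\mathbb E\|\tilde m-m\|_2^2=c_0^2\sum_{\zeta\in\mathcal N}V(\zeta)^2\|B_\zeta\|_2^2\ge c_2\|V\|_2^2,\tag{10}$$

$$\left|\iint\psi\,\varphi\,(\tilde g-g)\,d\lambda\,d\xi\right|\le C_2N^{-1/2}\,\mathrm{Lip}(\psi)\sup|\varphi|,\tag{11}$$

with $c_2,C_2>0$ absolute.

*Step 4: the limit.* Starting from $g_0$, iterate Step 3 with fresh signs. At stage $n\ge0$, take $N$ so large that $C_2N^{-1/2}\le2^{-n-1}\delta$. There are only finitely many possible histories at each stage.

The means $m_n$ form an $L^2(S^3)$-valued martingale with $0\le m_n\le1$. Its increments are orthogonal, so it converges in mean square, and (10) gives

$$\sum_n\mathbb E\|V_n\|_2^2\le1/c_2 .$$

We can therefore fix one realization and a subsequence along which $m_n\to u$ and $V_n\to0$ in $L^2(S^3)$. The limit $u$ is $\Gamma$-invariant, hence even, so it is a function on $SO(3)$.

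For Lipschitz $\varphi$ we have $|\int\varphi\,g_n\,d\lambda-\varphi(m_n)|\le\mathrm{Lip}(\varphi)\sqrt{V_n}$. Thus $\int\varphi\,g_n\,d\lambda\to\varphi(u)$ in $L^2$. Since $\mathcal X$ is closed,

$$\varphi(u)-\int_0^1\varphi\,d\lambda\in\mathcal X .$$

By Step 1, the joint law of $(u,R\mathbf a)$ is the product of the two uniform laws. This is (i).

Summing (11) gives (ii) for Lipschitz $\varphi$. For fixed $\psi$, this bounds the total variation of a signed measure on $[0,1]$, so (ii) holds for all bounded Borel $\varphi$. ∎

### 3.2 Exact solutions with prescribed Casimirs

Let $\overline f(t,y)$ be any spherical solution of (2). It may describe, for example, a violent collapse. Let $\nu_0(y,d\eta)$ be any spherical distribution of levels with mean $\overline f(0,y)$. We transport it by setting $\nu_t(Y_ty,\cdot)=\nu_0(y,\cdot)$, so that $\nu_t$ has mean $\overline f(t)$.

**Theorem 1.** *For every $\delta>0$ there is a solution $f$ of (2) with the following properties.*

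*(a) At all times, $f$ has exactly the density, potential and energy of $\overline f$. Its level volumes are those of $\nu_0$.*

*(b) For each compactly supported Lipschitz $\psi$ there is a constant $C_\psi$, depending only on $\psi$, such that for all bounded Borel $\varphi$*

$$\sup_t\left|\int\psi\Big[\varphi(f(t))-\int\varphi\,d\nu_t\Big]dz\right|\le C_\psi\,\delta\sup|\varphi| .$$

*Proof.* Let $Q(y,\lambda)=\inf\{\eta:\nu_0(y,[0,\eta])\ge\lambda\}$, and let $\theta(y)$ be any measurable angle. Define

$$f(t,Y_ty,R)=Q\Big(y,\;u\big(RK_{\theta(y)-s_t(y)}\big)\Big).\tag{12}$$

By (3), $f$ is constant along the characteristics of the potential of $\overline f$.

For any angle $s$ we have $R\mathbf e_k=(RK_s)(K_{-s}\mathbf e_k)$, and $K_{-s}\mathbf e_k$ is one of the vectors in Lemma 1(i). Therefore, at fixed $t$ and $y$, the variable $f(t,y,R)$ has law $\nu_t(y,\cdot)$ and is independent of $R\mathbf e_k$, for each $k=1,2,3$. For non-negative Borel functions $b,\psi,\varphi$, this reads

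$$\int b(y)\,\psi(R\mathbf e_k)\,\varphi(f(t))\,dz=\Big(\int\psi(R\mathbf e_k)\,dR\Big)\int b(y)\int\varphi\,d\nu_t\,d\mu(y).\tag{13}$$

Taking $k=1$, $b=b(r)$ and $\varphi(\eta)=\eta$ shows that $f$ has the same density as $\overline f$. So $f$ generates the very potential in which it is transported, and it solves (2). Taking $\psi=1$ gives the kinetic energy and the level volumes. This proves (a), for any $A$ and $\theta$.

For (b), take $A=0$ and apply Lemma 1(ii) at each $y$, with $\varphi\circ Q(y,\cdot)$ in place of $\varphi$. The functions $R\mapsto\psi(y,RK_s)$ are Lipschitz uniformly in $y$ and $s$, and they vanish for $y$ outside a set of finite $\mu$-measure. Since $Y_t$ preserves $\mu$, integration over $y$ gives the bound. ∎

Equation (13) also shows that the total momentum and angular momentum of $f$ vanish, when these integrals converge.

Suppose that $\overline f\le\eta_0$, and choose $\nu_0=(1-\overline f/\eta_0)\delta_0+(\overline f/\eta_0)\delta_{\eta_0}$. Then $f$ is a water bag: it takes only the values $0$ and $\eta_0$. *Every bounded spherical evolution is reproduced for all time by a water bag, exactly for the potential and to any accuracy for the coarse-grained DF.* As $\eta_0$ can be raised at will, the Casimirs are hidden in a literal sense. The entire history of the potential does not determine them.

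## 4. Relaxation to superstatistics

### 4.1 The general result

**Theorem 2.** *Let $F$ be a centrally condensed spherical steady state, in $\mathbb R^3$ or in a ball. Let $\nu(\epsilon,L,d\eta)$ be any distribution of levels with mean $F$. Then there is a global solution $f$ of (2) that relaxes to $\nu$ in the sense (4), and $f(t)\to F$ weakly in $L^1$. This solution has the level volumes of $\nu$ and, at all times, the potential and energy of $F$.*

*Proof.* We use (12) with $\overline f=F$, $\nu_0=\nu$ and any $A$. It remains to choose $\theta$. On unbound orbits $F=0$ and $f=0$, so we consider only bound ones.

Since $rM(r)$ is strictly increasing, the effective potential $\Phi+L^2/2r^2$ has at most one critical point. A radial orbit is therefore labelled by $I=(r_-,L)$, where $r_-$ is its pericentre. We discard the null set of orbits that are circular, radial or tangent to the wall.

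Let $T(I)$ be the time between two pericentres and $\Theta(I)$ the angle swept in that time. Let $\tau(y)$ and $\sigma(y)$ be the time elapsed and the angle swept since the last pericentre. In the variables $(\tau,I)$, the measure $\mu$ is absolutely continuous, because $dr\,dw=d\tau\,d\epsilon$ at fixed $L$.

By Appendix A, $T$ and $\Theta$ are $C^1$ and their gradients never vanish together. So at each $I$, at least one of the functions $\Theta/T$ and $(\Theta+2\pi)/T$ has non-zero gradient. Put $p(I)=0$ if the first one does, and $p(I)=1$ otherwise. Define

$$\omega(I)=\frac{\Theta+2\pi p}{T},\qquad\theta(y)=\omega\,\tau(y)-\sigma(y).$$

By the implicit function theorem, the preimage under $\omega$ of a null set is null.

Along an orbit, $\theta(Y_ty)+s_t(y)$ grows at the rate $\omega$. At a pericentre it jumps by $\Theta-\omega T=-2\pi p$, which does not affect the rotation $K$. Since $Q$ depends only on $I$, Eq. (12) becomes

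$$f(t,y,R)=Q\Big(I,\;u\big(RK_{\theta(y)-\omega(I)t}\big)\Big).\tag{14}$$

We conclude by the usual argument for phase mixing (compare [11]). For bounded $\varphi$, set $h=\varphi(f(0))-\int\varphi\,d\nu$. The function $u$ is independent of $R\mathbf e_3$, so $\Pi h(y,\cdot)=0$. By (14),

$$\varphi(f(t,y,R))-\int\varphi\,d\nu=h(y,RK_{-\omega t}).$$

Finite sums of functions satisfying $\psi(y,RK_s)=e^{iks}\psi(y,R)$, with $k\in\mathbb Z$, are dense in $L^1$. As $h$ is bounded, it is enough to treat one such function. For it,

$$\int\psi(y,R)\,h(y,RK_{-\omega t})\,dz=\int e^{ik\omega(I)t}\,\psi\,h\,dz .$$

If $k=0$, this vanishes because $\Pi h=0$. If $k\neq0$, it is the Fourier transform, at $kt$, of the image of the finite measure $\psi h\,dz$ under $\omega$. That image is absolutely continuous, so the integral tends to zero by the Riemann-Lebesgue lemma. This proves (4).

Finally, replace $f$ by $\min(f,n)$ and restrict it to a set of orbits of finite volume. By (13), the resulting error in $L^1$ is independent of time and can be made arbitrarily small. Applying (4) to the truncated function gives the weak convergence of $f(t)$ to $F$. ∎

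Some condition like (5) is needed for relaxation in a static potential. In a homogeneous sphere all interior orbits have the same period, so a DF carried by them is periodic in time.

### 4.2 The Lynden-Bell states

The states (1) are isotropic, so they satisfy (5). We obtain the following.

**Corollary.** *Let (1) be a self-consistent spherical equilibrium in a ball, with bounded density and an arbitrary weight $\chi$. There is a solution of (2), with the energy and all the Casimirs of this equilibrium, that relaxes to the Gibbs state (1). Its coarse-grained DF converges to the superstatistics $F(\epsilon)=-\beta^{-1}\partial_\epsilon\ln Z$.*

In particular, take any initial condition for which Lynden-Bell's theory predicts such a state. There is another initial condition, with the same energy and Casimirs, for which the prediction is exactly right. The weight $\chi$ may be discrete or continuous. The limit reproduces the whole law of the fluctuations as well as their mean.

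The approach to equilibrium can be macroscopic. Consider two levels, $\chi=\delta_0+\delta_{\eta_0}$, so that

$$F=\frac{\eta_0}{1+e^{\eta_0(\beta\epsilon+\alpha)}} .$$

The solution (14) is then a water bag. Take $A=5$ and let $\delta\to0$. By Lemma 1(ii), its initial datum converges weakly to

$$\int_0^1Q(I,\lambda)\,g_0(RK_\theta,\lambda)\,d\lambda=F\Big[1+\Big(1-\frac F{\eta_0}\Big)P(RK_\theta)\Big],$$

where $\max|P|\simeq0.96$. So, for small $\delta$, the coarse-grained DF starts with an anisotropy of relative order one wherever it is not degenerate. It ends exactly on the Fermi-Dirac distribution.

## 5. Incomplete relaxation, Tsallis distributions and $H$-functions

We now work in $\mathbb R^3$ and ask which end states are possible when the Casimirs are given. Following Dehnen [9], introduce the excess mass

$$D_f(\lambda)=\int(f-\lambda)_+\,dz,\qquad\lambda\ge0 .$$

For two DFs of equal mass, $D_F\le D_f$ means that every $H$-function is at least as large for $F$ as for $f$ [8,9].

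**Theorem 3.** *Let $F$ be a bounded, compactly supported, centrally condensed spherical steady state. Let $f_*\ge0$ be bounded and vanish outside a set of finite volume. The following statements are equivalent.*

*(a) There is a bounded, compactly supported initial datum with the same level volumes as $f_*$, whose solution converges to $F$ weakly-$\ast$ in $L^\infty$.*

*(b) $D_F(\lambda)\le D_{f_*}(\lambda)$ for all $\lambda\ge0$.*

*If (b) holds and $F$ and $f_*$ have the same mass, the solution can be chosen with the energy of $F$.*

The implication (a) ⇒ (b) is the classical mixing theorem. The converse is the new part.

*Proof.* Assume (a). The set $\{F>\lambda\}$ has finite volume, so

$$D_F(\lambda)=\lim_{t\to\infty}\int_{\{F>\lambda\}}(f(t)-\lambda)\,dz\le D_{f_*}(\lambda).$$

Now assume (b). Let $\gamma$ denote the level volumes of $f_*$. Let $M$ be the mass of $F$ and $\mathcal V$ the volume of $\{F>0\}$.

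*The bound part.* Since $M\le D_{f_*}(0)$, we can select the highest levels of $\gamma$ until their mass is $M$. This gives a measure $\gamma_1\le\gamma$ with $\int\eta\,d\gamma_1=M$. For some $\lambda_*\ge0$, it equals $\gamma$ above $\lambda_*$ and vanishes below $\lambda_*$.

Put $D_1(\lambda)=\int(\eta-\lambda)_+\,d\gamma_1$. For $\lambda\ge\lambda_*$ we have $D_1=D_{f_*}\ge D_F$. On $[0,\lambda_*]$, the function $D_1$ is affine, $D_F$ is convex, and both equal $M$ at $0$. Hence $D_F\le D_1$ everywhere. Comparing the slopes at $0$ gives $\mathcal V\ge|\gamma_1|$, where $|\gamma_1|$ is the total volume of $\gamma_1$.

We use Strassen's theorem [20]. Let $\mu_1$ and $\mu_2$ be compactly supported positive measures on $\mathbb R$ with equal total measure and equal first moment. Suppose that $\int(\eta-\lambda)_+d\mu_1\le\int(\eta-\lambda)_+d\mu_2$ for all $\lambda$. Then there is a probability kernel $\mathcal K(x,d\eta)$, with mean $x$, that maps $\mu_1$ to $\mu_2$.

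Apply this with $\mu_1$ the level volumes of $F$ and $\mu_2=\gamma_1+(\mathcal V-|\gamma_1|)\delta_0$. Set $\nu=\mathcal K(F,\cdot)$ where $F>0$, and $\nu=\delta_0$ elsewhere. This distribution of levels depends only on $(\epsilon,L)$. Its mean is $F$ and its level volumes are $\gamma_1$. If the masses of $F$ and $f_*$ are equal, then $\gamma_1=\gamma$ and Theorem 2 completes the proof.

*The escaping part.* Otherwise, let $M_*$ be the mass of $f_*$. Choose $r_1$ larger than the radius of $F$, a speed $w_1$ with $w_1^2>2GM_*/r_1$, and any $L_1>0$. For a suitable $w_2$, there is a spherical function $f_{\rm sh}$ with level volumes $\gamma-\gamma_1$ supported in

$$\{r_1\le r\le r_1+1,\quad w_1\le w\le w_2,\quad L\le L_1\}.$$

Let $\overline f$ be the solution with datum $F+f_{\rm sh}$. It is spherical by uniqueness.

A star of the shell obeys $\ddot r\ge-GM_*/r^2$. So $w^2/2-GM_*/r$ does not decrease while $w>0$, and the shell stays in $r\ge r_1+ct$ for $t\ge0$, with $c>0$. It exerts no force on the region $r<r_1$. As long as the inner part stays in that region, it solves (2) by itself and equals $F$ by uniqueness. It therefore equals $F$ for all $t\ge0$.

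Now apply (12) to $\overline f$. On $\{F>0\}$, take $\nu_0=\nu$ and $\theta$ as in Theorem 2. Elsewhere, take $\nu_0=\delta_{f_{\rm sh}}$. The resulting solution is bounded, has a compactly supported datum, and has level volumes $\gamma$. For $t\ge0$ it is the sum of the solution (14) and of the shell, which leaves every bounded set. Hence it converges to $F$. ∎

When mass escapes, the potential does depend on time. Going backwards, $w^2+L^2/r^2$ increases as long as $w>0$. Every star of the shell has therefore come from the region $r\le2L_1/w_1$, which can be taken deep inside the system. If we start the clock earlier, the solution describes a system that ejects part of its mass through its core and then settles on $F$.

For a water bag of level $\eta_0$ and mass $M_*$, we have $D_{f_*}(\lambda)=M_*(1-\lambda/\eta_0)_+$. By convexity of $D_F$, condition (b) reduces to

$$\sup F\le\eta_0\qquad\text{and}\qquad M\le M_* .$$

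These two inequalities decide exactly which King models and compactly supported polytropes a water bag can reach.

The Tsallis distributions $F\propto(\epsilon_{\max}-\epsilon)_+^{1/(q-1)}$ with $q>9/7$ are compactly supported polytropes [21]. They are not of the form (1), as noted in [2], yet they are exact outcomes of the dynamics. By scaling, each index $q$ is available at any mass $M>0$ and energy $E<0$.

Given finitely many indices, take $\eta_0$ above the maxima of the corresponding polytropes. We obtain solutions with the same mass, energy, momentum, angular momentum and Casimirs that end on each of these polytropes. *These invariants cannot determine the index $q$, nor the $H$-function that the final state maximizes.*

## 6. Conclusion

In [2], the superstatistics (1) followed from an ergodic hypothesis, and the other end states from a phenomenological principle of selective decay. We have shown that every spherical state (1) in a box is the limit of an exact solution of the gravitational Vlasov-Poisson system. So is every orbit-dependent distribution of levels over a centrally condensed spherical steady state. For the bounded, compactly supported ones, the mixing theorem is the only restriction that the Casimirs impose on the end state.

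These are existence results, and they do not show that Lynden-Bell's prediction is typical. The initial data are measurable functions with structure at all scales. For the states (1), they extend to arbitrarily large velocities. When no mass escapes, the potential is static, so the mechanism is self-consistent phase mixing, without the energy exchanges of a violent collapse. We obtain no rate of convergence. The method relies on the rotation group in three dimensions and does not apply to the two-dimensional Euler equation.

The results also limit what a theory of violent relaxation can achieve. The Vlasov dynamics forbids none of the spherical Lynden-Bell states. But no rule that uses only the energy, the momenta and the Casimirs can predict the end state for all bounded initial data. A predictive theory must restrict the data or add a mechanism, such as the finite-$N$ dissipation of [7].

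## Appendix A. The orbital frequencies are never stationary

We show that, under (5), $T$ and $\Theta$ are $C^1$ functions of $I=(r_-,L)$ whose gradients never vanish together. We consider bound orbits that are not circular, radial or tangent to the wall.

Start the orbit at its pericentre. Let $t_*=T/2$ be the time at which it reaches the apocentre or the wall, and let $s_*=\Theta/2$. Since $\rho$ is continuous, $\Phi$ is $C^2$ for $r>0$. We have $\ddot r\ne0$ at an apocentre and $\dot r\ne0$ at the wall. The implicit function theorem then shows that $t_*$ and $s_*$ are $C^1$. Below, a prime denotes the derivative with respect to the polar angle $s$.

We first recall why $s_*\le\pi$. The function $U=1/r$ satisfies $U''+U=GM(1/U)/L^2$. We have $U'(0)=0$ and $U'<0$ on $(0,s_*)$, so on this interval

$$U'''+U'=-\frac{4\pi G\rho\,r^4}{L^2}\,U'\ge0 .$$

If $s_*>\pi$, multiplying by $\sin s$ and integrating over $(0,\pi)$ gives $U'(\pi)\ge0$. This is a contradiction.

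Now make a variation $(\delta r_-,\delta L)$, and let $a=\delta r/r$, with $\delta r$ taken at fixed time. Linearizing $\ddot r=L^2/r^3-\Phi_r$ gives

$$a''+4a-Wa=2\,\frac{\delta L}L,\qquad a'(0)=0,\tag{A1}$$

where, by (5),

$$W=\frac{r^4}{L^2}\Big(\frac{\Phi_r}r-\Phi_{rr}\Big)=\frac{4\pi Gr^4}{L^2}\big(\langle\rho\rangle-\rho\big)>0 .$$

Suppose that $\nabla T=\nabla\Theta=0$ at this orbit. Then $\delta t_*=\delta s_*=0$ for every variation.

- From $\delta t_*=0$ we get $a'(s_*)=0$ at an apocentre, and $a(s_*)=0$ at the wall.
- From $\delta s_*=\int_0^{s_*}(\delta L/L-2a)\,ds=0$ we get $\delta L/L=2\bar a$, where $\bar a$ is the mean of $a$ on $(0,s_*)$.

Multiplying (A1) by $a$ and integrating, we obtain

$$\int_0^{s_*}\Big[a'^2-4(a-\bar a)^2\Big]ds+\int_0^{s_*}Wa^2\,ds=0.\tag{A2}$$

The variations form a two-dimensional space. We can therefore choose a non-zero one for which $a$ is orthogonal to $\cos(\pi s/s_*)$. The cosine series of $a-\bar a$ then starts at the second harmonic, so

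$$\int_0^{s_*}a'^2\,ds\ge\Big(\frac{2\pi}{s_*}\Big)^2\int_0^{s_*}(a-\bar a)^2\,ds\ge4\int_0^{s_*}(a-\bar a)^2\,ds .$$

Since $W>0$, Eq. (A2) forces $a\equiv0$. Then $\delta r_-=0$ and $\delta L=2L\bar a=0$, which contradicts the choice of a non-zero variation. ∎
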